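\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Log}{\mathscr{L}\!\mathrm{og}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TSym}{TSym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
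\DeclareMathOperator{\contr}{contr}
\newcommand{\pol}{\mathrm{pol}}

\begin{document}

\title[Eisenstein classes on the Tate curve]{Eisenstein classes on the Tate curve and the cup-product construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Huber and Kings which expresses the cup-product construction for $\ell$-adic Eisenstein classes through cyclotomic Soul\'e--Deligne elements. We work over a field on which all torsion points of the Tate curve are rational. There the elliptic polylogarithm is determined by the Kummer classes of differences of the Weierstrass function, and each Eisenstein class can be read off from the leading coefficient of a theta product. The proof needs neither Kato's elliptic units, nor the residues of the Eisenstein classes, nor the classical polylogarithm.
\end{abstract}

\maketitle

\section*{Introduction}

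The aim of this paper is to give a short proof of the formula for the cup-product construction, which is the main result of \cite{Ki1}. The formula says that a linear combination of $\ell$-adic Eisenstein classes without residue at the cusp $\infty$ specializes there to an explicit combination of cyclotomic Soul\'e--Deligne elements. It supplies the $\ell$-adic half of the proof of Conjecture 6.2 of Bloch and Kato \cite{BK} given in \cite{HK} and \cite{Hu}.

Two proofs are known to us. Huber and Kings \cite{HK} show that the elliptic polylogarithm degenerates to the classical one, and then use the values of the latter at roots of unity. Kings \cite{Ki1} writes the Eisenstein classes as moments of an Iwasawa cohomology class built from Kato's elliptic units. He identifies the residue of this class with a Bernoulli measure, subtracts an auxiliary class with the same residue, and evaluates the difference at the cusp by studying the local monodromy of sheaves of Iwasawa modules. In \cite{Ki2} he points out that these computations can be simplified, but leaves this for another occasion.

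Our proof rests on two observations. The first is that the answer can be detected over the field $\Omega$ of Puiseux series with cyclotomic coefficients, where all torsion points of the Tate curve are rational. Over $\Omega$ every Eisenstein class is a homomorphism, whatever its residue, and the Kummer class of a series depends only on its leading coefficient. So no residue at the cusp has to be computed or removed.

The second is that over $\Omega$ the integral domain $\Ql[[x,y]]$ acts on the logarithm sheaf. Hence the polylogarithm can be recovered from \emph{any} class on the punctured curve whose residue at the origin is non-zero. We use the class of the functions
\[
\frac{\theta(q^{1/n}z)\,\theta(q^{-1/n}z)}{\theta(z)^2},\qquad n=\ell^r,
\]
which for $n>1$ are constant multiples of $\wp(z)-\wp(q^{1/n})$. Its residue is $\rho=\exp(y)+\exp(-y)-2$. Its value at a torsion point is either zero or $\rho$ times the generating series of the cyclotomic elements. Cancelling $\rho$ gives the formula.

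The other ingredients are not new. The polylogarithm and its rigidity are due to Beilinson and Levin \cite{BL}. The passage from norm-compatible functions to cohomology classes goes back to Soul\'e \cite{So}, and we use it in the form given to it by Kings \cite{Ki1}, recalled with proof in Section \ref{sec:functions}. Our treatment of the cup-product is \cite[Theorem 2.1.4]{HK} in the language of Galois cohomology. Kummer characters of theta values on the Tate curve were related to Soul\'e's characters by Nakamura \cite{Na}, in his study of the fundamental group.

The results are stated in Section \ref{sec:results}, and the main theorem is proved in Sections \ref{sec:pol}--\ref{sec:cup}. Section \ref{sec:soule} is a complement, which recovers the comparison of Eisenstein classes with elliptic Soul\'e elements from \cite{Ki1}.

\tableofcontents

\section*{Notations}

We fix a prime $\ell$ and integers $N\ge 3$ and $k\ge 0$. We allow $\ell$ to divide $N$. The letter $n$ always denotes a power of $\ell$, and $\varprojlim_n$ is the limit over these powers. The Kummer map of a scheme $X$ is $\kappa_n:\mathcal{O}(X)^\times\to H^1(X,\mu_n)$. The absolute Galois group of a field $L$ is $G_L$.

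We consider elliptic curves $\pi:\cE\to S$, where $S$ is the modular curve $Y(N)$ over $\Q$ or the spectrum of a field of characteristic zero, and put
\[
\sT:=\varprojlim_n\cE[n],\qquad \sH:=\sT\otimes\Ql,\qquad R:=\prod_{j\ge0}\Sym^j\sH,\qquad V:=\Sym^k\sH(1).
\]
Lisse sheaves are viewed as representations of the fundamental group, so that $H^1$ is continuous group cohomology. The cohomology of a projective system of $\Ql$-sheaves, such as $R$, is defined as the limit of the cohomology groups.

Let $\zeta_N:=e^{2\pi i/N}$, $F:=\Q(\zeta_N)$ and $K:=F((q^{1/N}))$. The Tate curve over $K$, with the level structure $(a,b)\mapsto q^{a/N}\zeta_N^b$, defines a morphism $\Spec K\to Y(N)$. This is the punctured formal neighbourhood of the cusp $\infty=\Spec F$. We fix compatible powers $q^\alpha\in\overline K$ for $\alpha\in\Q$ and put
\[
\Omega:=\bigcup_{m\ge1}\Q(\mu_m)((q^{1/m}))\subset\overline K .
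\]
The uniformization $\cE(\overline K)=\overline K^\times/q^{\Z}$ gives an exact sequence of $G_K$-modules
\[
0\to\Ql(1)\xrightarrow{\iota}\sH\xrightarrow{p}\Ql\to0 .
\]
The Tate module has a basis $x,y$, where $x$ is the image of a generator of $\Zl(1)$ and $y=(y_n)_n:=(q^{1/n})_n$, so that $p(y)=1$. The induced maps $\Ql(k+1)\to V$ and $V\to\Ql(1)$ are again called $\iota$ and $p$.

\section{Statement of the main results}\label{sec:results}

In this section we state the main theorem and the computation on the Tate curve from which it will follow.

\subsection{The formula for the cup-product construction}\label{sec:formula}

Each non-zero $t=(a,b)\in(\Z/N\Z)^2\cong\cE[N]$ has an Eisenstein class $\Eis^k(t)\in H^1(Y(N),V)$, see Definition \ref{def:eis}. For a function $\psi:(\Z/N\Z)^2\setminus\{0\}\to\Ql$ we write $\Eis^k(\psi):=\sum_t\psi(t)\Eis^k(t)$.

The kernel of $G_K\to G_F$ is the inertia group $I\cong\widehat{\Z}(1)$. A suitable generator of $I$ fixes $x$ and maps $y$ to $y+Nx$. The homogeneous polynomials of degree $k$ fixed by this substitution are the multiples of $x^k$. By counting dimensions, the coinvariants are the quotient by the polynomials divisible by $x$. Thus
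\begin{equation}\label{eq:inertia}
\iota:\Ql(k+1)\cong V^I\qquad\text{and}\qquad p:V_I\cong\Ql(1).
\end{equation}
For a $G_K$-representation $W$ one has $H^1(I,W)=W_I(-1)$, and the residue is the edge morphism
\[
\res_\infty:H^i(K,W)\to H^{i-1}(F,W_I(-1)).
\]
The signs are fixed by $\res_\infty(\kappa_n(q^{1/N}))=1$ and by the rule
\begin{equation}\label{eq:projection}
\res_\infty(u\cup v)=u\cup\res_\infty(v)\qquad\text{for $u$ inflated from $G_F$}.
\end{equation}
Classes on $Y(N)$ are first restricted to $K$. In this way one gets
\[
\res_\infty:H^1(Y(N),V)\to\Ql,\qquad
\res_\infty:H^2(Y(N),\Ql(k+2))\to H^1(F,\Ql(k+1)).
\]
The intersection pairing on $\sH$ is normalized by $\langle\iota(u),h\rangle=p(h)u$, as in \cite[Lemma 2.1.2]{HK}. It extends to $\Sym^k\sH$ by $\langle h^k,h'^k\rangle=\langle h,h'\rangle^k$. This gives a pairing $V\otimes V\to\Ql(k+2)$ with
\begin{equation}\label{eq:pairing}
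\langle\iota(u),v\rangle=u\otimes p(v)\qquad(u\in\Ql(k+1),\ v\in V).
\end{equation}

\begin{definition}
Suppose that $\res_\infty\Eis^k(\psi)=0$ and $\res_\infty\Eis^k(\phi_\infty)=1$. The \emph{cup-product construction} is the class
\[
\Dir_\ell(\psi):=\res_\infty\bigl(\Eis^k(\psi)\cup\Eis^k(\phi_\infty)\bigr)\in H^1(F,\Ql(k+1)).
\]
\end{definition}

\begin{definition}
The \emph{Soul\'e--Deligne element} of $1\ne\zeta\in\mu_N$ is
\[
\wt c_{k+1}(\zeta):=\varprojlim_n\sum_{\beta^n=\zeta}\kappa_n(1-\beta)\otimes(\beta^N)^{\otimes k}\in H^1(F,\Zl(k+1)).
\]
The sum stands for the trace from the finite \'etale $F$-scheme $\{\beta^n=\zeta\}$. After restriction to $\Omega$ it is an ordinary sum.
\end{definition}

The main theorem is \cite[Theorem 1.2.2]{Ki1}. It first appeared, with different signs, as \cite[Theorem 1.4.3 a)]{HK}. We follow the conventions of \cite{Ki1}.

\begin{theorem}\label{thm:main}
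If $\res_\infty\Eis^k(\psi)=0$, then for every choice of $\phi_\infty$ one has
\[
\Dir_\ell(\psi)=\frac{-1}{Nk!}\sum_{0\ne b\in\Z/N\Z}\psi(0,b)\,\wt c_{k+1}(\zeta_N^b)
\]
in $H^1(F,\Ql(k+1))$.
\end{theorem}

\subsection{The individual Eisenstein classes}

A single Eisenstein class has in general a non-zero residue, and then it has no value at the cusp. It can always be restricted to $\Omega$, however, and we will deduce Theorem \ref{thm:main} from the following result.

\begin{theorem}\label{thm:tate}
Let $t=(a,b)\neq0$. In $H^1(\Omega,V)$ one has
\[
\Eis^k(t)=\begin{cases}\dfrac{-1}{Nk!}\,\iota\bigl(\wt c_{k+1}(\zeta_N^b)\bigr)&\text{if }a=0,\\[2mm] 0&\text{if }a\ne0.\end{cases}
\]
\end{theorem}

\section{The elliptic polylogarithm and norm-compatible functions}\label{sec:pol}

In this section we recall the definition of the Eisenstein classes and explain how functions on $\cE$ give cohomology classes with values in the logarithm sheaf.

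\subsection{A review of the polylogarithm}

The coverings $[n]:\cE\to\cE$ form a $\sT$-torsor $\wt\cE\to\cE$. Its fibre $\wt\cE_P$ over a geometric point $P$ is the set of sequences $\wt P=(P_n)_n$ with $P_1=P$ and $\ell P_{\ell n}=P_n$. The \emph{logarithm sheaf} $\Log$ is the pro-sheaf of $R$-modules obtained from this torsor by means of $\exp:\sT\to R^\times$. Its stalk $\Log_P$ is free of rank one over $R$, and has generators $[\wt P]$ with
\[
[\wt P+h]=\exp(h)[\wt P]\qquad(h\in\sT).
\]
This is the sheaf of Beilinson and Levin. Indeed, the geometric monodromy of a unipotent sheaf factors through $\sT$ and is the exponential of a nilpotent action of $\sH$. So the truncations of $\Log$, with the section given by the zero sequence, have the universal property of \cite[Proposition 1.2.6]{BL}.

For $d\ge1$ the canonical isomorphism $\varphi_d:\Log\cong[d]^*\Log$ sends $[\wt P]$ to $[d\wt P]$. It is semilinear for the automorphism of $R$ which is $d^j$ on $\Sym^j\sH$. If $dP=0$, then $d\wt P\in\sT$, and the resulting splitting at the torsion point $P$ is
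\begin{equation}\label{eq:splitting}
\Log_P\cong R,\qquad [\wt P]\mapsto\exp\bigl(\tfrac1d\cdot(d\wt P)\bigr).
\end{equation}
It does not depend on $d$, and we always treat it as an identification.

The pro-sheaves $R^i\pi_*\Log$ vanish for $i=0,1$ \cite[Lemma 1.2.7]{BL}; their stalks are the Koszul cohomology groups of $R$ for a regular sequence of length two. Let $Z=\cE[c]$ with $c\ge1$, and let $\sG$ be a lisse $\Ql$-sheaf on $S$. By the Leray spectral sequence and the localization sequence, the residue along $Z$ is then injective:
\begin{equation}\label{eq:rigid}
\res:H^1\bigl(\cE\setminus Z,\underline{\Hom}(\sG,\Log)(1)\bigr)\hookrightarrow H^0\bigl(Z,\underline{\Hom}(\sG,\Log)\bigr).
\end{equation}
Residues are normalized so that the residue of a Kummer class is the order of vanishing of the function.

The \emph{elliptic polylogarithm} is the class
\[
\pol\in H^1\bigl(\cE\setminus\{0\},\underline{\Hom}(\sH,\Log)(1)\bigr)
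\]
whose residue is the inclusion $\sH\subset R$. By \eqref{eq:rigid} it is compatible with base change. The contraction $\underline{\Hom}(\sH,\Sym^{k+1}\sH)\to\Sym^k\sH$ is given, in any basis $x,y$ of $\sH$, by
\[
\contr(\Phi)=\frac1{k+2}\Bigl(\frac{\partial\Phi(x)}{\partial x}+\frac{\partial\Phi(y)}{\partial y}\Bigr).
\]
Euler's identity for homogeneous polynomials shows that
\begin{equation}\label{eq:euler}
\contr(h\mapsto hv)=v\qquad(v\in\Sym^k\sH).
\end{equation}

\begin{definition}\label{def:eis}
Let $t$ be a non-zero $N$-torsion section, and let $t^*\pol^{k+1}$ be the component of $t^*\pol$ with values in $\Sym^{k+1}\sH\subset R$. The \emph{Eisenstein class} is
\[
\Eis^k(t):=-N^{k-1}\contr(t^*\pol^{k+1})\in H^1(S,V).
\]
\end{definition}

\subsection{The class of a norm-compatible system}\label{sec:functions}

Let $\Lambda$ be the projective system of the sheaves $[n]_*\Z/n\Z$ on $\cE$, with transition maps given by trace and reduction. An element $\nu=(\nu_n)_n$ of the stalk $\Lambda_P$ is a compatible family of functions $\nu_n:[n]^{-1}P\to\Z/n\Z$. In other words, it is a $\Zl$-valued measure on the profinite set $\wt\cE_P$. Integration of the continuous function $\wt P\mapsto[\wt P]$ defines a continuous map
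\[
J:\Lambda_P\to\Log_P,\qquad J(\nu):=\int[\wt P]\,d\nu(\wt P),
\]
which is equivariant for the fundamental group. It turns translation of measures by $h\in\sT$ into multiplication by $\exp(h)$. If $NP=0$, then by \eqref{eq:splitting} the component of $J(\nu)$ of degree $k$ is
\begin{equation}\label{eq:moment}
J(\nu)^k=\frac1{N^kk!}\varprojlim_n\sum_{nQ=P}\nu_n(Q)\,(NQ)^k ,
\end{equation}
where the $n$-th sum lies in $\Sym^k\cE[n]=(\Sym^k\sT)/n$.

\begin{lemma}\label{lem:class}
Let $Z=\cE[c]$, and let $f_n$ be units on $\cE\setminus[n]^{-1}Z$ with norms $[\ell]_*f_{\ell n}=f_n$. There is a class $\xi\in H^1(\cE\setminus Z,\Log(1))$ with the following properties.
\begin{enumerate}
\item Its residue at $P\in Z$ is the image under $J$ of the measure given by $Q\mapsto\ord_Q f_n$ on $[n]^{-1}P$.
\item For a section $t$ disjoint from $Z$, the class $t^*\xi$ is the image under $J$ of $\bigl(\kappa_n(f_n|_{[n]^{-1}t})\bigr)_n\in H^1(S,t^*\Lambda(1))$.
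\end{enumerate}
\end{lemma}

\begin{proof}
The maps $[n]$ are finite \'etale and the sheaves $[n]_*\Z/n\Z$ have finite stalks. Therefore
\[
H^1(\cE\setminus Z,\Lambda(1))=\varprojlim_nH^1(\cE\setminus[n]^{-1}Z,\mu_n),
\]
and likewise after pull-back by $t$. The Kummer map takes norms to traces, so the $\kappa_n(f_n)$ define an element of this group. Let $\xi$ be its image under $J$. Both the residue at $P$ and the pull-back $t^*$ are restrictions of cocycles, to an inertia group and to the fundamental group of $S$ respectively. Hence they commute with $J$, which gives (1) and (2).
\end{proof}

\section{The Eisenstein classes of the Tate curve}\label{sec:tate}

In this section we prove Theorem \ref{thm:tate}. Throughout, $\cE$ is the Tate curve over $\Omega$. Its torsion points are represented by the elements $\beta q^\alpha$, with $\beta$ a root of unity and $\alpha\in\Q$. They are all rational, so $G_\Omega$ acts trivially on $R=\Ql[[x,y]]$ and on $\Zl(1)$.

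\subsection{The theta function}

Consider
\[
\theta(z):=\prod_{i\ge0}(1-q^iz)\prod_{i\ge1}(1-q^iz^{-1}).
\]
This function has simple zeros at the points of $q^\Z$ and no other zeros. It satisfies
\begin{equation}\label{eq:theta}
\theta(qz)=-z^{-1}\theta(z),\qquad\prod_{\omega\in\mu_\ell}\prod_{j=0}^{\ell-1}\theta(\omega q^{j/\ell}z)=\theta(z^\ell).
\end{equation}
The first identity is a shift of the index $i$. For the second, the product over $\omega$ produces the factors $1-q^{\ell i+j}z^\ell$ with $i\ge0$ and $1-q^{\ell i-j}z^{-\ell}$ with $i\ge1$. These are exactly the factors of $\theta(z^\ell)$.

\begin{lemma}\label{lem:leading}
Let $\beta$ be a root of unity and $\alpha\in\Q$, with $\beta q^\alpha\notin q^\Z$. In $H^1(\Omega,\mu_n)$ one has
\[
\kappa_n\bigl(\theta(\beta q^\alpha)\bigr)=\begin{cases}\kappa_n(1-\beta)&\text{if }\alpha\in\Z,\\0&\text{if }\alpha\notin\Z.\end{cases}
\]
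\end{lemma}

\begin{proof}
Roots of unity and rational powers of $q$ are $n$-th powers in $\Omega$. By the binomial series, so are the power series with constant term $1$. Hence any element of $\Omega$ whose leading coefficient is a root of unity has trivial Kummer class.

The factors of $\theta(\beta q^\alpha)$ have the form $1-\beta^{\pm1}q^\gamma$. The product of those with $\gamma>0$ has constant term $1$. Each of the finitely many with $\gamma<0$ has leading coefficient $-\beta^{\pm1}$. A factor with $\gamma=0$ occurs only for $\alpha\in\Z$, and then exactly once. It is $1-\beta$ or $1-\beta^{-1}=-\beta^{-1}(1-\beta)$.
\end{proof}

\subsection{A norm-compatible system on the Tate curve}

By Tate's theory \cite{Ta,Ro}, over any complete extension of $K$ the $q$-periodic meromorphic functions on $\mathbb{G}_m$ are the rational functions on the Tate curve. The first identity in \eqref{eq:theta} shows that
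\[
f_n(z):=\frac{\theta(q^{1/n}z)\,\theta(q^{-1/n}z)}{\theta(z)^2}
\]
is $q$-periodic. So it is a rational function on $\cE$, defined over $K(q^{1/n})\subset\Omega$. Its divisor is $(y_n)+(-y_n)-2(0)$, and in particular it is a unit on $\cE\setminus\cE[n]$.

The preimages under $[\ell]$ of the point $z^\ell$ are the $\ell^2$ points $\omega q^{j/\ell}z$. Applying the second identity in \eqref{eq:theta} to $q^{\pm1/(\ell n)}z$ and to $z$ gives $[\ell]_*f_{\ell n}=f_n$. Thus Lemma \ref{lem:class}, with $Z=\{0\}$, provides a class $\xi\in H^1(\cE\setminus\{0\},\Log(1))$ with residue
\[
\rho:=\exp(y)+\exp(-y)-2=y^2+\cdots\in R .
\]
As $G_\Omega$ acts trivially on $R$, the elements of $R$ are endomorphisms of $\Log$. For the same reason $\pol$ can be evaluated at any $h\in\sH$, which gives a class $\pol(h)$ with residue $h$.

\begin{proposition}\label{prop:key}
For all $h\in\sH$ one has $\rho\cdot\pol(h)=h\cdot\xi$ in the group $H^1(\cE\setminus\{0\},\Log(1))$.
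\end{proposition}

\begin{proof}
Both sides have residue $\rho h$, so they agree by \eqref{eq:rigid}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tate}}

All coefficient modules at $t$ have trivial Galois action, so cohomology classes over $\Omega$ are homomorphisms on $G_\Omega$.

For a point $Q$ with $nQ=t$, represented by $z=\beta q^\alpha$, put $\nu_n(Q):=\kappa_n(\theta(z))$. By Lemma \ref{lem:leading} this depends only on $Q$. By the second identity in \eqref{eq:theta}, the $\nu_n$ are compatible. So they define a homomorphism $\nu:G_\Omega\to\Lambda_t(1)$, and we put
\[
C:=J\circ\nu:G_\Omega\to R(1).
\]
Again by Lemma \ref{lem:leading}, $\nu_n(Q)$ vanishes unless $Q$ is represented by a root of unity $\beta$, in which case it equals $\kappa_n(1-\beta)$. If $a\ne0$, there is no such $Q$ over $t$. If $a=0$, these $Q$ are the solutions of $\beta^n=\zeta_N^b$, and $NQ=\beta^N$. Formula \eqref{eq:moment} therefore gives
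\begin{equation}\label{eq:C}
C^k=\begin{cases}\dfrac1{N^kk!}\,\iota\bigl(\wt c_{k+1}(\zeta_N^b)\bigr)&\text{if }a=0,\\[2mm]0&\text{if }a\ne0.\end{cases}
\end{equation}

By the definition of $f_n$,
\[
\kappa_n(f_n(Q))=\nu_n(Q+y_n)+\nu_n(Q-y_n)-2\nu_n(Q).
\]
Since $J$ turns translation by $\pm y$ into multiplication by $\exp(\pm y)$, Lemma \ref{lem:class}(2) shows that $t^*\xi=\rho C$. Proposition \ref{prop:key} now yields
\[
\rho\cdot t^*\pol(h)=\rho\cdot hC\qquad\text{in }\Hom(G_\Omega,R(1)).
\]
The ring $R$ is a domain and $\rho\ne0$, so $t^*\pol(h)=hC$ for all $h$. By \eqref{eq:euler} this gives $\contr(t^*\pol^{k+1})=C^k$. Hence $\Eis^k(t)=-N^{k-1}C^k$, and \eqref{eq:C} is the assertion. \qed

\section{The evaluation of the cup-product construction}\label{sec:cup}

In this section we descend from $\Omega$ to the cusp.

\subsection{Descent from $\Omega$}

\begin{lemma}\label{lem:descent}
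The map $H^1(F,\Ql(k+1))\to H^1(\Omega,V)$ induced by $G_\Omega\to G_F$ and $\iota$ is injective.
\end{lemma}

\begin{proof}
The target is $\Hom(G_\Omega,V)$. The field $\Q(\mu_\infty)$ is algebraically closed in $\Omega$, so $G_\Omega$ maps onto $G_{\Q(\mu_\infty)}$. A class in the kernel therefore comes from a cocycle $u$ on the abelian group $\Gamma:=\Gal(\Q(\mu_\infty)/F)$. We conclude by Sah's argument. Choose $g\in\Gamma$ which acts on $\Ql(k+1)$ by a scalar different from $1$. For all $g'\in\Gamma$ one has $(g-1)u(g')=(g'-1)u(g)$, so $u$ is the coboundary of $(g-1)^{-1}u(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By hypothesis, the restriction of $\Eis^k(\psi)$ to the inertia group $I$ vanishes. The inflation--restriction sequence and \eqref{eq:inertia} give a class $u\in H^1(F,\Ql(k+1))$ with
\[
\Eis^k(\psi)=\iota(u)\qquad\text{in }H^1(K,V).
\]
Using \eqref{eq:pairing} and then \eqref{eq:projection}, we find
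\[
\Dir_\ell(\psi)=\res_\infty\bigl(u\cup p(\Eis^k(\phi_\infty))\bigr)=u\cdot\res_\infty\Eis^k(\phi_\infty)=u .
\]
By Theorem \ref{thm:tate}, the classes
\[
u\qquad\text{and}\qquad\frac{-1}{Nk!}\sum_{b\ne0}\psi(0,b)\,\wt c_{k+1}(\zeta_N^b)
\]
have the same image in $H^1(\Omega,V)$. By Lemma \ref{lem:descent} they are equal. \qed

\section{Eisenstein classes and elliptic Soul\'e elements}\label{sec:soule}

The proof of Theorem \ref{thm:main} in \cite{Ki1} passes through a comparison with elliptic Soul\'e elements, which has independent applications. We did not need it, but it follows quickly from Section \ref{sec:pol}. The argument below is that of \cite{Ki1}, with its two comparisons of residues merged into one.

\subsection{The comparison theorem}

Let $S=Y(N)$ and let $c>1$ be prime to $6\ell N$. By \cite[Proposition 1.3]{Ka} there is a unit ${}_c\vartheta$ on $\cE\setminus\cE[c]$ with divisor $c^2(0)-\cE[c]$ and with $[\ell]_*({}_c\vartheta)={}_c\vartheta$. For a non-zero $N$-torsion section $t$, the \emph{elliptic Soul\'e element} is
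\[
{}_ce_k(t):=\varprojlim_n\sum_{nQ=t}\kappa_n({}_c\vartheta(Q))\otimes(NQ)^{\otimes k}\in H^1(S,\TSym^k\sT(1)),
\]
where the sum is the trace along $[n]^{-1}t\to S$. We view it in $H^1(S,V)$ through the canonical isomorphism $\TSym^k\sH\cong\Sym^k\sH$, which maps $h^{\otimes k}$ to $h^k/k!$.

\begin{theorem}[{\cite[Theorem 1.3.5]{Ki1}}]
In $H^1(Y(N),V)$ one has
\[
{}_ce_k(t)=-N\bigl(c^2\Eis^k(t)-c^{-k}\Eis^k(ct)\bigr).
\]
\end{theorem}

\begin{proof}
Let $\xi_c$ be the class of Lemma \ref{lem:class} for $Z=\cE[c]$ and $f_n={}_c\vartheta$. By \eqref{eq:moment}, the component of $t^*\xi_c$ of degree $k$ is $N^{-k}{}_ce_k(t)$.

As $[n]$ is bijective on $\cE[c]$, the measure of Lemma \ref{lem:class}(1) at $P\in\cE[c]$ is concentrated at the unique $\wt P$ with $c\wt P=0$. By \eqref{eq:splitting}, the residue of $\xi_c$ is therefore $c^2-1$ at the origin and $-1$ at the other points of $\cE[c]$. On the other hand, $\varphi_c^{-1}[c]^*\pol$ has residue $h\mapsto h/c$ at every point of $\cE[c]$. So \eqref{eq:rigid} gives
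\[
(h\mapsto h\xi_c)=c^2\pol-c\,\varphi_c^{-1}[c]^*\pol
\]
in $H^1(\cE\setminus\cE[c],\underline{\Hom}(\sH,\Log)(1))$. We pull back along $t$ and take the component of degree $k+1$, on which $\varphi_c^{-1}$ is multiplication by $c^{-k-1}$. Contracting and using \eqref{eq:euler}, we obtain
\[
N^{-k}{}_ce_k(t)=-N^{1-k}\bigl(c^2\Eis^k(t)-c^{-k}\Eis^k(ct)\bigr).\qedhere
\]
\end{proof}

\end{document}
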